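\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{dfn}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\me}{\mathrm{ME}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\title{Maximally Entangled States Do Not Achieve the Entanglement-Assisted Shannon Capacity of a Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Li and Zuiddam proved that if a complex matrix $M$ fits a graph $G$, then
\[
\Theta_q(G)\le \rank M,
\]
where $\Theta_q(G)$ is the zero-error capacity achievable with maximally entangled states and projective measurements. It has been conjectured that $\Theta_q(G)$ always equals $\Theta_*(G)$, the capacity achievable with arbitrary entangled states. We disprove this conjecture, even when arbitrary measurements are allowed on the maximally entangled states. The ratio of the two capacities is unbounded, and our codes need only one use of the channel and a finite-dimensional state. It follows that neither the real Haemers bound nor the inertia bound is an upper bound for the entanglement-assisted independence number.
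\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph. We regard $V$ as the set of inputs of a classical channel, two inputs being adjacent if they can produce the same output. Every graph arises in this way, and $m$ uses of the channel are described by the strong power $G^{\boxtimes m}$. A matrix $M\in\C^{V\times V}$ \emph{fits} $G$ if $M_{vv}=1$ for all $v$ and $M_{uv}=0$ for all distinct non-adjacent $u,v$. It need not be hermitian. Haemers \cite{haemers79} showed that the rank of such a matrix, over any field, bounds the Shannon capacity of $G$ from above.

Shared entanglement can increase the number of messages that are sent without error. Cubitt \emph{et al} \cite{clmw10} showed this for one use of a channel, and Leung \emph{et al} \cite{leung12} showed it for the capacity. We work with the following standard description of the protocols, see \cite{briet15,li21}. We write $[c]=\{1,\ldots,c\}$.

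\begin{dfn}[Entanglement-assisted $c$-code]\label{def:code}
Let $\rho\in\C^{d\times d}$ be positive semidefinite with trace $1$. A $c$-code for $G$ with state $\rho$ consists of positive semidefinite matrices $\rho_{v,k}\in\C^{d\times d}$, for $v\in V$ and $k\in[c]$, such that
\begin{itemize}
\item for every message $k\in[c]$
\begin{equation}\label{eq:complete}
\sum_{v\in V}\rho_{v,k}=\rho \qquad\text{(completeness)}
\end{equation}
\item for all messages $k\ne l$ and all equal or adjacent vertices $u,v$
\begin{equation}\label{eq:orth}
\rho_{u,k}\,\rho_{v,l}=0 \qquad\text{(orthogonality).}
\end{equation}
\end{itemize}
The largest $c$ for which a $c$-code exists, in any finite dimension, is $\alpha_*(G)$. Requiring $\rho=I_d/d$ defines $\alpha_\me(G)$. Requiring in addition that each $d\rho_{v,k}$ is a projector defines the quantum independence number $\alpha_q(G)$.
\end{dfn}

Here $\rho$ is the receiver's half of a shared pure state, so $\rho=I_d/d$ means that this state is maximally entangled. Let $\Theta_*(G)=\sup_m\alpha_*(G^{\boxtimes m})^{1/m}$, and define $\Theta_\me$ and $\Theta_q$ likewise. Then
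\[
\Theta_q(G)\le\Theta_\me(G)\le\Theta_*(G)\le\vartheta(G),
\]
where $\vartheta$ is the Lov\'asz number and the last inequality is due to Beigi \cite{beigi10} and to Duan, Severini and Winter \cite{duan13}.

Li and Zuiddam \cite{li21} discuss two well known conjectures about this chain. The first is that $\Theta_*=\vartheta$. The second, which they trace to Man\v{c}inska and Roberson \cite{mancinska16}, is that $\Theta_*=\Theta_q$. They proved that the real and complex Haemers bounds hold for $\Theta_q$, and deduced that the conjectures cannot both be true. The first was recently disproved in \cite{theta26}, which leaves the second undecided. The closest work on the choice of state is that of Man\v{c}inska \cite{mancinska26}, who compares the one-shot parameters $\alpha_*$ and $\alpha_\me$. A separation of the capacities requires more than a one-shot separation, namely a bound for maximally entangled states that holds for all strong powers and fails for other states.

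In this paper we disprove the second conjecture, and also the weaker statement $\Theta_*=\Theta_\me$. We construct an integer $c$ and graphs $G_n$ with
\[
\Theta_\me(G_n)\le(c-1)^n \qquad\text{and}\qquad \alpha_*(G_n)\ge \frac{c^{\,n-1}}{n}.
\]

The proof of our upper bound resembles the method that Wocjan, Elphick and Darbari \cite{wocjan20} used for the quantum chromatic number. They tensor the adjacency matrix with $I_d$ and compress it by a matrix built from the quantum strategy. The orthogonality relations annihilate some blocks of the compression, and its trace is then played off against interlacing. We apply a similar compression to a matrix that fits $G$. The trace step gives the Haemers bound for maximally entangled states, but loses a factor for all other states. Most of the paper is spent on showing that a loss really occurs.

\section{New bounds for entanglement-assisted capacities}

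We write $e_j$ for standard basis vectors and $\one$ for the all-ones vector. In place of interlacing we need only the fact that a compression $S^\dagger XS$ has rank at most $\rank X$. The trace enters through the following standard inequality.

\begin{lem}\label{lem:trace}
Every square matrix $X$ satisfies $|\tr X|^2\le\rank X\cdot\tr(X^\dagger X)$.
\end{lem}

\begin{proof}
Let $P$ be the orthogonal projector onto the column space of $X$. Then $\tr X=\tr(PX)$, and the claim is the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Upper bound for \texorpdfstring{$\Theta_\me(G)$}{maximally entangled states}}

\begin{thm}[Rank bound]\label{thm:upper}
Let $M$ fit $G$, and suppose that $|M_{uv}|\le1$ for all $u,v$. If $G$ has a $c$-code with state $\rho$, then
\begin{equation}\label{eq:upper}
c\le \rank M\cdot\rank\rho\cdot\tr\rho^2 .
\end{equation}
In particular, $\Theta_\me(G)\le\rank M$.
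\end{thm}

\begin{proof}
By (\ref{eq:complete}), every $\rho_{v,k}$ is supported on the range of $\rho$, so we may assume that $d=\rank\rho$. For $k\in[c]$ define
\[
S_k=\sum_{v\in V}e_ve_v^\dagger\otimes\rho_{v,k}^{1/2},
\]
and let $S=(S_1\ \cdots\ S_c)$. The $(k,l)$ block of $X=S^\dagger(M\otimes I_d)S$ is
\[
X_{kl}=\sum_{u,v\in V}M_{uv}\,e_ue_v^\dagger\otimes\rho_{u,k}^{1/2}\rho_{v,l}^{1/2}.
\]
Let $k\ne l$. If $M_{uv}\ne0$, then $u$ and $v$ are equal or adjacent, so $\rho_{u,k}$ and $\rho_{v,l}$ have orthogonal ranges by (\ref{eq:orth}). Hence $X_{kl}=0$, and $X$ is block diagonal.

For a diagonal block we have $\tr X_{kk}=\sum_v\tr\rho_{v,k}=1$ and
\[
\tr(X_{kk}^\dagger X_{kk})=\sum_{u,v}|M_{uv}|^2\tr(\rho_{u,k}\rho_{v,k})\le\sum_{u,v}\tr(\rho_{u,k}\rho_{v,k})=\tr\rho^2,
\]
because each $\tr(\rho_{u,k}\rho_{v,k})$ is non-negative. Lemma~\ref{lem:trace} now gives
\[
\frac{c}{\tr\rho^2}\le\sum_{k\in[c]}\rank X_{kk}=\rank X\le d\cdot\rank M,
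\]
which is (\ref{eq:upper}).

For $\rho=I_d/d$ this reads $c\le\rank M$. The matrix $M^{\otimes m}$ fits $G^{\boxtimes m}$ and its entries have modulus at most $1$. Therefore $\alpha_\me(G^{\boxtimes m})\le(\rank M)^m$ for all $m$.
\end{proof}

With $\Theta_q$ in place of $\Theta_\me$, the last assertion is proved in \cite{li21}, and no condition on the entries is needed there.

\subsection{Lower bound for \texorpdfstring{$\alpha_*(G)$}{arbitrary states}}

\begin{thm}[Violation of the Haemers bound]\label{thm:lower}
There is an integer $c\ge2$ with the following property. For every $n\ge1$ there are a graph $G_n$ and a matrix $M_n$ with entries in $\{0,\pm1\}$ that fits $G_n$, such that
\[
\rank M_n\le(c-1)^n\qquad\text{and}\qquad\alpha_*(G_n)\ge\frac{c^{\,n-1}}{n}.
\]
\end{thm}

The proof uses a one-sided relaxation of Definition~\ref{def:code}.

\begin{dfn}[Ordered system]\label{def:system}
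An ordered system in $\C^d$ consists of a finite set $V$ partitioned into blocks $B_1,\ldots,B_c$, non-zero vectors $s_v\in\C^d$ for $v\in V$, and a matrix $M\in\{0,\pm1\}^{V\times V}$ with unit diagonal, such that
\begin{equation}\label{eq:ordered}
M_{vu}\cdot s_v^\dagger s_u=0\qquad\text{whenever $u$ lies in an earlier block than $v$.}
\end{equation}
It is complete if there are a positive definite matrix $\rho$ and weights $w_v>0$ with $\sum_{v\in B_k}w_vs_vs_v^\dagger=\rho$ for all $k\in[c]$.
\end{dfn}

There are three steps. Lemma~\ref{lem:graph} turns a complete ordered system into graphs and codes. Lemma~\ref{lem:completion} completes an ordered system, provided that certain linear inequalities hold. Lemma~\ref{lem:surplus} satisfies these inequalities by combining two small systems in $\C^3$.

The first step uses an idea from the theory of Sperner capacity, where conditions in opposite directions are met in different coordinates of a power \cite{calderbank93,gargano93}.

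\begin{lem}\label{lem:graph}
Suppose that there is a complete ordered system with $c$ blocks and $\rank M\le c-1$. Then Theorem~\ref{thm:lower} holds for this $c$.
\end{lem}

\begin{proof}
Let $M_n=M^{\otimes n}$. Let $G_n$ have vertex set $V^n$, with distinct words $x,y$ adjacent if $(M_n)_{xy}\ne0$ or $(M_n)_{yx}\ne0$. Then $M_n$ fits $G_n$ and has rank at most $(c-1)^n$.

The coordinate sum takes at most $cn$ values on $[c]^n$. So there is a set $\mathcal{A}\subseteq[c]^n$ of at least $c^{\,n-1}/n$ strings with the same sum. These will be the messages. Rescale the weights so that $\tr\rho=1$. For $k\in\mathcal{A}$ put
\[
\rho_{x,k}=\bigotimes_{i=1}^n w_{x_i}s_{x_i}s_{x_i}^\dagger\qquad\text{if }x\in B_{k_1}\times\cdots\times B_{k_n},
\]
and $\rho_{x,k}=0$ otherwise. Then $\sum_x\rho_{x,k}=\rho^{\otimes n}$ for every $k\in\mathcal{A}$.

Now let $k\ne l$ be messages and suppose that $\rho_{x,k}\rho_{y,l}\ne0$. Then $s_{x_i}^\dagger s_{y_i}\ne0$ for all $i$. As $k$ and $l$ have the same sum, there are positions $i$ and $j$ with $k_i<l_i$ and $k_j>l_j$. By (\ref{eq:ordered}), $M_{y_ix_i}=0$ and $M_{x_jy_j}=0$. Hence $(M_n)_{yx}=(M_n)_{xy}=0$, so $x$ and $y$ are distinct and non-adjacent. This proves (\ref{eq:orth}).
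\end{proof}

For the second step, fix a matrix $\rho=\diag(\lambda_1,\ldots,\lambda_d)$ with all $\lambda_j>0$. We measure how much a block contributes to each eigenvector of $\rho$.

\begin{dfn}[Profile]\label{def:profile}
A block $B$ is admissible for $\rho$, with profile $p(B)\in\mathbb{Q}^d$, in each of the following two cases.
\begin{itemize}
\item[(i)] There are weights $w_v>0$ and a set $J\subseteq[d]$ such that
\[
\sum_{v\in B}w_vs_vs_v^\dagger=\sum_{j\in J}\lambda_je_je_j^\dagger .
\]
Then $p(B)$ is the indicator vector of $J$.
\item[(ii)] $B=\{v\}$, and the numbers
\[
p_j(B)=p_j(v)=\frac{|e_j^\dagger s_v|^2/\lambda_j}{s_v^\dagger\rho^{-1}s_v}
\]
are rational. Note that they sum to $1$.
\end{itemize}
\end{dfn}

A block of both types consists of a multiple of some $e_j$. Its two profiles agree, and we count it as type (i).

\begin{lem}\label{lem:completion}
Suppose that all blocks of an ordered system are admissible for $\rho$, and that
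\begin{equation}\label{eq:positive}
P_j:=\sum_Bp_j(B)>\rank M\qquad\text{for all }j\in[d].
\end{equation}
Then there is a complete ordered system whose number of blocks exceeds the rank of its matrix.
\end{lem}

\begin{proof}
We take many rotated copies of the system and regroup their vectors so that the off-diagonal terms in each block cancel. The rotations are by Fourier phases, as in the quantum colorings of Cameron \emph{et al} \cite{cameron07}. We then fill up the blocks with eigenvectors.

\emph{Rotations.} Let $r=\rank M$, and let $V_1$ be the union of the blocks of type (ii). Let $q$ be a common denominator of their profiles, $\omega=e^{2\pi \mathrm{i}/q}$ and $K=q!$. For each $v\in V_1$, partition $\Z_q$ into sets $A_{v,j}$, $j\in[d]$, of sizes $q_{v,j}=q\,p_j(v)$.

For $t\in\Z_q$ we define a unitary matrix $U_{v,j}(t)$ of order $K$. If $q_{v,j}=0$, it is the identity. Otherwise it is the direct sum of $K/q_{v,j}$ copies of
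\[
\diag(\omega^{ta})_{a\in A_{v,j}}\cdot F,
\]
where $F$ is the unitary Fourier matrix of order $q_{v,j}$. In the latter case, for $i\in[K]$, let $R_{v,j}(i)\subseteq[K]$ be the set of $q_{v,j}$ coordinates that belong to the same summand as $i$. Let $f_1,\ldots,f_K$ be the standard basis of $\C^K$. Whenever $q_{v,j}$ and $q_{v,j'}$ are positive,
\begin{equation}\label{eq:fourier}
\sum_{t\in\Z_q}U_{v,j}(t)\,f_if_i^\dagger\,U_{v,j'}(t)^\dagger=\frac{\delta_{jj'}}{p_j(v)}\sum_{i'\in R_{v,j}(i)}f_{i'}f_{i'}^\dagger .
\end{equation}
This holds because $\sum_t\omega^{t(a-a')}=q\,\delta_{aa'}$, the sets $A_{v,j}$ are disjoint, and the entries of $F$ have squared modulus $1/q_{v,j}$.

Let $\Gamma=\Z_q^{V_1}$. For $\gamma\in\Gamma$ and $k\in[K]^{V_1}$ put
\[
U(\gamma)=\sum_{j\in[d]}e_je_j^\dagger\otimes\bigotimes_{v\in V_1}U_{v,j}(\gamma_v),\qquad f_k=\bigotimes_{v\in V_1}f_{k_v}.
\]
Each $U(\gamma)$ is unitary.

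\emph{A new system.} Its elements are the triples $(v,\gamma,k)\in V\times\Gamma\times[K]^{V_1}$, with vectors and matrix
\[
s_{(v,\gamma,k)}=U(\gamma)(s_v\otimes f_k),\qquad M'_{(v,\gamma,k),(u,\gamma',k')}=M_{vu}\,\delta_{\gamma\gamma'}.
\]
Thus $\rank M'=r|\Gamma|$. The new blocks come in families.
\begin{itemize}
\item For each old block $B$ of type (i) and each $\gamma$ there is a family with a single block. It contains all $(v,\gamma,k)$ with $v\in B$ and $k$ arbitrary.
\item For each $v\in V_1$ and each choice of $(\gamma_u)_{u\ne v}$ there is a family with one block for every $k$. This block contains the $q$ triples $(v,\gamma,k)$ obtained by varying $\gamma_v$.
\end{itemize}
Order the new blocks according to the old blocks from which they come, breaking ties arbitrarily. Let $c$ be their number.

To check (\ref{eq:ordered}), let $(u,\gamma',k')$ lie in an earlier block than $(v,\gamma,k)$, and suppose that $M_{vu}\delta_{\gamma\gamma'}\ne0$. Then $\gamma=\gamma'$, and the two vectors have inner product $s_v^\dagger s_u\cdot\delta_{kk'}$. If $u$ lies in an earlier old block than $v$, then $s_v^\dagger s_u=0$. Otherwise $u$ and $v$ lie in the same old block. This block has type (ii), since the new blocks are different. Hence $u=v$ and $k\ne k'$, and the inner product vanishes again.

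\emph{The sums of the new blocks.} To each family $\varphi$ we attach an orthonormal basis $\{g_{j,k}\}$ of the whole space, in which $g_{j,k}$ has first tensor factor $e_j$. We say that $g_{j,k}$ has level $j$. We claim that, for suitable positive weights, the weighted sum of the matrices $ss^\dagger$ over any block of $\varphi$ is a partial sum of
\begin{equation}\label{eq:expansion}
\rho\otimes I=\sum_{j,k}\lambda_j\,g_{j,k}g_{j,k}^\dagger .
\end{equation}
We also claim that the number $m_{\varphi,j}$ of blocks of $\varphi$ in which the term $(j,k)$ occurs is independent of $k$.

For a family of the first kind take $g_{j,k}=e_j\otimes f_k$. With the weights $w_v$, its block has sum $\sum_{j\in J}\lambda_je_je_j^\dagger\otimes I$. So $m_{\varphi,j}=p_j(B)$.

For a family of the second kind, write the tensor factor indexed by $v$ before those indexed by $u\ne v$, and take
\[
g_{j,k}=e_j\otimes f_{k_v}\otimes\bigotimes_{u\in V_1\setminus\{v\}}U_{u,j}(\gamma_u)f_{k_u}.
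\]
Give every vector the weight $1/(s_v^\dagger\rho^{-1}s_v)$. By (\ref{eq:fourier}) and the definition of $p_j(v)$, the block indexed by $k$ has sum
\[
\sum_{j:\ p_j(v)>0}\ \sum_{k'}\lambda_j\,g_{j,k'}g_{j,k'}^\dagger ,
\]
where $k'$ agrees with $k$ outside $v$, and $k'_v$ runs through $R_{v,j}(k_v)$. So $m_{\varphi,j}=q\,p_j(v)$. This proves both claims.

An old block of type (i) gives $|\Gamma|$ families, and one of type (ii) gives $|\Gamma|/q$ families. Using (\ref{eq:positive}) and integrality, we obtain
\begin{equation}\label{eq:cover}
\sum_\varphi m_{\varphi,j}=|\Gamma|\,P_j\ge r|\Gamma|+1\qquad\text{for all }j.
\end{equation}

\emph{Filling up.} To each block, and for each term of (\ref{eq:expansion}) that it lacks, add a new element with vector $g_{j,k}$ and weight $\lambda_j$. Now all blocks have sum $\rho\otimes I$.

We label the added elements from a set of $c-r|\Gamma|-1$ labels, treating each level $j$ separately. If the family $\varphi$ has $c_\varphi$ blocks, then each of its basis vectors of level $j$ has been added $c_\varphi-m_{\varphi,j}$ times. By (\ref{eq:cover}),
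\[
\sum_\varphi(c_\varphi-m_{\varphi,j})\le c-r|\Gamma|-1 .
\]
So at level $j$ we can reserve $c_\varphi-m_{\varphi,j}$ labels for $\varphi$, with disjoint sets for different families. We use them once each for the copies of any one basis vector of $\varphi$. Two added elements with the same label then either have different levels or carry different members of one orthonormal basis. In both cases their vectors are orthogonal.

Let $L$ be the matrix indexed by the added elements, with entry $1$ where the labels agree and $0$ elsewhere. Then $M'\oplus L$ satisfies (\ref{eq:ordered}) for the enlarged blocks, and its rank is at most $r|\Gamma|+(c-r|\Gamma|-1)=c-1$.
\end{proof}

It remains to satisfy (\ref{eq:positive}). Our matrices come from the following rule, which is a special case of the directed local colorings of K\"orner, Pilotto and Simonyi \cite{korner05}. Give each $v\in V$ a \emph{color} $a(v)$ and a \emph{pointer} $b(v)\ne a(v)$, both in $\{0,1,\ldots,r\}$, and set
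\begin{equation}\label{eq:color}
M_{vu}=(e_{a(v)}-e_{b(v)})^\dagger e_{a(u)} .
\end{equation}
This matrix has unit diagonal and entries in $\{0,\pm1\}$. Its rank is at most $r$, because the vectors $e_{a(v)}-e_{b(v)}$ lie in a hyperplane of $\C^{r+1}$. Condition (\ref{eq:ordered}) says that $s_v$ is orthogonal to every vector of color $a(v)$ or $b(v)$ in an earlier block.

Tables~\ref{tab:seven} and~\ref{tab:twelve} give two such systems in $\C^3$. The last column lists all the elements $u$ for which $s_v^\dagger s_u=0$ is required, so that (\ref{eq:ordered}) can be checked row by row. The seven vectors are among the thirteen rays of Yu and Oh \cite{yu12}, and the twelve vectors form a configuration of the kind used by Kochen and Specker \cite{kochen67}.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|c|l}
$v$ & block & $s_v$ & $a(v)$ & $b(v)$ & orthogonal to\\ \hline
1 & 1 & $(1,0,0)$  & 2 & 0 & \\
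2 & 2 & $(1,-1,0)$ & 1 & 0 & \\
3 & 3 & $(1,1,0)$  & 1 & 0 & 2\\
4 & 3 & $(1,1,1)$  & 0 & 1 & 2\\
5 & 3 & $(0,1,1)$  & 0 & 2 & 1\\
6 & 4 & $(0,0,1)$  & 1 & 2 & 1, 2, 3\\
7 & 5 & $(0,1,-1)$ & 0 & 2 & 1, 4, 5
\end{tabular}
\caption{An ordered system with $r=2$ and seven vectors.}\label{tab:seven}
\end{table}

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|l}
$v$ & $s_v$ & $a(v)$ & $b(v)$ & orthogonal to\\ \hline
1  & $(0,0,1)$  & 1 & 0 & \\
2  & $(0,2,-1)$ & 2 & 0 & \\
3  & $(1,1,-1)$ & 3 & 0 & \\
4  & $(1,0,-1)$ & 4 & 0 & \\
5  & $(1,-1,1)$ & 0 & 4 & 4\\
6  & $(-1,1,2)$ & 0 & 2 & 2, 5\\
7  & $(1,1,0)$  & 0 & 1 & 1, 5, 6\\
8  & $(1,0,1)$  & 4 & 3 & 3, 4\\
9  & $(0,1,0)$  & 4 & 1 & 1, 4, 8\\
10 & $(1,1,2)$  & 3 & 2 & 2, 3\\
11 & $(1,-1,0)$ & 3 & 1 & 1, 3, 10\\
12 & $(1,0,0)$  & 2 & 1 & 1, 2
\end{tabular}
\caption{An ordered system with $r=4$ and twelve vectors. Each row is a block.}\label{tab:twelve}
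\end{table}

\begin{lem}\label{lem:surplus}
For $\rho=\diag(100,101,\ldots,3500)$ there is an ordered system whose blocks are admissible and satisfy (\ref{eq:positive}).
\end{lem}

\begin{proof}
Here $d=3401$. We index the coordinates by $j=100,\ldots,3500$, so that $\lambda_j=j$. Given an ordered system with admissible blocks and an upper bound $r$ for its rank, call
\[
\sigma=\sum_Bp(B)-r\one
\]
its \emph{surplus}. We need a surplus with all entries positive. Two systems can be concatenated, using the direct sum of their matrices, and then their surpluses add.

A system of the form (\ref{eq:color}) in $\C^3$ can be placed on any three coordinates of $\C^d$. Whenever we do so, we append, for each of the other coordinates $j$, a further $r$ blocks. Each consists of the single vector $e_j$. Their colors are $1,\ldots,r$ and their pointer is $0$. This preserves (\ref{eq:ordered}) and the bound $r$ on the rank, and it makes the surplus vanish outside the three chosen coordinates.

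\emph{Creating surplus.} The third block of Table~\ref{tab:seven} satisfies
\[
5s_3s_3^\dagger+7s_4s_4^\dagger+5s_5s_5^\dagger=
\begin{pmatrix}12&12&7\\12&17&12\\7&12&12\end{pmatrix}.
\]
This matrix has eigenvectors $(2,-3,2)$, $(1,0,-1)$ and $(3,4,3)$, with eigenvalues $1$, $5$ and $35$. Place the system in $\C^d$ by the isometry that sends the normalized eigenvectors to $e_{100}$, $e_{500}$ and $e_{3500}$. The third block then has type (i), with weights $500$, $700$ and $500$. The other four blocks have type (ii), since the squares of their new coordinates are rational. The entries of the resulting surplus $\sigma_0$ sum to
\[
3+4-2\cdot3=1 .
\]
Some entries of $\sigma_0$ may be negative, and we use the second system to correct this.

\emph{Moving surplus.} In Table~\ref{tab:twelve}, the vectors of each of the colors $0$, $3$ and $4$ form an orthogonal basis. The remaining vectors are $(0,0,1)$, $(0,2,-1)$ and $(1,0,0)$. So, if the three eigenvalues were equal, the profiles would sum to $(4,19/5,21/5)$, and the surplus would be
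\[
\tau=(0,-1/5,1/5).
\]
Let $\tau_1,\tau_2,\tau_3$ be the cyclic shifts of $\tau$. They lie in the plane $H\subset\mathbb{R}^3$ of vectors with sum zero, have length $\sqrt2/5$, and meet at angles of $120^\circ$. Therefore
\begin{equation}\label{eq:angle}
\max_i\,x^\dagger\tau_i\ge\sqrt2/10\qquad\text{for every unit vector }x\in H .
\end{equation}

Now place the system on three consecutive coordinates $j,j+1,j+2$, in each of the three cyclic arrangements. All blocks are admissible. Let $\sigma_{j,1},\sigma_{j,2},\sigma_{j,3}$ be the surpluses, viewed as vectors on these three coordinates. They lie in $H$, because $12=4\cdot3$.

The three eigenvalues differ by a factor of at most $1+1/50$. So each entry of each profile differs from its value for equal eigenvalues by at most $1/50$ of that value. Hence
\[
\|\sigma_{j,i}-\tau_i\|\le\frac{1}{50}\,\bigl\|(4,19/5,21/5)\bigr\|<\frac7{50}<\frac{\sqrt2}{10}.
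\]
By (\ref{eq:angle}), every non-zero $x\in H$ has positive inner product with some $\sigma_{j,i}$. The cone generated by $\sigma_{j,1},\sigma_{j,2},\sigma_{j,3}$ is thus contained in no half-plane, so it equals $H$. In particular, it contains $\pm(e_j-e_{j+1})$ and $\pm(e_{j+1}-e_{j+2})$.

It follows that every vector in $\mathbb{R}^d$ with sum zero is a non-negative combination of the $\sigma_{j,i}$, for $100\le j\le3498$. Applying this to $\one/d-\sigma_0$, we find $t_{j,i}\ge0$ with
\[
\sigma_0+\sum_{j,i}t_{j,i}\,\sigma_{j,i}=\one/d .
\]
The left side keeps positive entries if the $t_{j,i}$ are replaced by sufficiently close non-negative rationals. After clearing denominators, it is the surplus of a concatenation of finitely many of our systems.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Apply Lemma~\ref{lem:completion} to the system of Lemma~\ref{lem:surplus}, and then apply Lemma~\ref{lem:graph}.
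\end{proof}

\begin{rem}
The gain comes entirely from the third block of Table~\ref{tab:seven}. Its vectors span $\C^3$, but the compression
\[
\bigl(M_{vu}\,s_v^\dagger s_u\bigr)_{v,u\in\{3,4,5\}}=\begin{pmatrix}2&-2&-1\\-2&3&2\\0&2&2\end{pmatrix}
\]
has rank $2$. This is why seven vectors are possible although $\rank(M\otimes I_3)=6$. The trace step in the proof of Theorem~\ref{thm:upper} rules out such a drop in rank for a maximally entangled state.
\end{rem}

\section{Implications for zero-error communication}

Throughout this section, $c$, $G_n$ and $M_n$ are as in Theorem~\ref{thm:lower}.

\subsection{Maximally entangled states}

\begin{cor}\label{cor:main}
There is an $\varepsilon>0$ such that, for all sufficiently large $n$,
\[
\Theta_q(G_n)\le\Theta_\me(G_n)<\alpha_*(G_n)\le\Theta_*(G_n)
\quad\text{and}\quad
\alpha_*(G_n)\ge\Theta_\me(G_n)^{1+\varepsilon}.
\]
Moreover, $\Theta_*(G_n)/\Theta_\me(G_n)$ tends to infinity.
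\end{cor}

\begin{proof}
Theorem~\ref{thm:upper} gives $\Theta_\me(G_n)\le(c-1)^n$, and Theorem~\ref{thm:lower} gives $\alpha_*(G_n)\ge c^{\,n-1}/n$. Choose $\varepsilon>0$ with $(c-1)^{1+\varepsilon}<c$.
\end{proof}

Theorem~\ref{thm:upper} also shows how far from maximally entangled a good state has to be. Fix $n$ with $c^{\,n-1}/n>(c-1)^n$. Suppose that $G_n^{\boxtimes m}$ has a $c_m$-code with state $\rho_m$, where $c_m^{1/m}\to\Theta_*(G_n)$. Applying (\ref{eq:upper}) to $M_n^{\otimes m}$ gives
\[
\liminf_{m\to\infty}\frac1m\log\bigl(\rank\rho_m\cdot\tr\rho_m^2\bigr)\ge\log\frac{\Theta_*(G_n)}{(c-1)^n}>0 .
\]
So, in every sequence of codes that achieves the capacity, the gap between the R\'enyi entanglement entropies of orders $0$ and $2$ grows at least linearly with the block length.

\subsection{The Haemers bound}

It was known that the Haemers bound over certain finite fields can be smaller than $\Theta_q$, see \cite{leung12,li21}. The real and complex bounds are different, since they hold for $\Theta_q$ on every graph \cite{li21}. The matrix $M_n$ has integer entries and unit diagonal, and its rank over any field is at most its real rank. Hence, for large $n$, $\alpha_*(G_n)$ exceeds the Haemers bound of $G_n$ over all fields simultaneously. The same is true for the fractional Haemers bounds, which are no larger.

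Li and Zuiddam \cite{li21} showed that the fractional real Haemers bound belongs to the quantum asymptotic spectrum of graphs. Every element of their entanglement-assisted asymptotic spectrum is an upper bound for $\alpha_*$, so this bound does not belong to the latter spectrum.

\subsection{The inertia bound}

Let $W$ be a hermitian weighted adjacency matrix of $G$. The number of non-negative eigenvalues of $W$ is an upper bound for the independence number, and Wocjan and Elphick \cite{wocjan18} extended this inertia bound to $\alpha_q(G)$. It does not extend to $\alpha_*(G)$.

\begin{cor}
For all sufficiently large $n$, the graph $G_n$ has a real symmetric weighted adjacency matrix with fewer than $\alpha_*(G_n)$ non-negative eigenvalues.
\end{cor}

\begin{proof}
The matrix $W=M_n+M_n^\dagger-2I$ has zero diagonal and is supported on the edges of $G_n$. Its compression to the kernel of $M_n$ is $-2I$, and this kernel has codimension at most $(c-1)^n$. By interlacing, $W$ has at most $(c-1)^n$ non-negative eigenvalues.
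\end{proof}

\section{Open questions}

We have not tried to economize in Lemmas~\ref{lem:completion} and~\ref{lem:surplus}. As a result the graphs $G_n$ are extremely large, and the exponent $\varepsilon$ in Corollary~\ref{cor:main} is very small. Is there a graph of moderate size with $\Theta_\me(G)<\Theta_*(G)$? Is $\Theta_*(G)$ bounded by a fixed power of $\Theta_\me(G)$?

Our states have many distinct Schmidt coefficients. Does every pure entangled state with unequal non-zero Schmidt coefficients outperform maximally entangled states for some channel, when arbitrarily many copies are available?

Finally, our results do not decide whether $\Theta_q(G)=\Theta_\me(G)$ for all graphs. In particular, can the hypothesis $|M_{uv}|\le1$ be removed from the bound $\Theta_\me(G)\le\rank M$?

\end{document}
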